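\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\PR}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\title{Square-Logarithmic Routing under Destination Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Destination sampling is a rule by which a network rewires itself:
  each vertex on a greedy route redirects its shortcut to the target
  of the route with probability $p$. Sandberg and Clarke, who proposed
  the rule, conjectured that it leads to routes of length
  $O(\log^2 n)$. They proved a bound of $3\log_2^2 n$ on the directed
  ring, for a simplified model with independent shortcuts.

  We prove the conjectured bound for the true stationary distribution
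  on the directed ring, with no independence assumption, when $p$ is of
  order $1/\log n$ and also for all $p \le 1/(n\ln n)$. Other values of
  $p$, including fixed $p$, are not covered. For the simplified model
  we show that the routing time is
  $\frac{6}{\pi^2}(\ln n-\ln\ln n+O(1))^2$, and that the shortcut
  lengths are asymptotically harmonic.
\end{abstract}

\section{Introduction}

A network is called navigable if its members can find short paths to
one another using only local information. Kleinberg \cite{kleinberg}
showed that a lattice with one random shortcut per vertex has this
property when the shortcut lengths follow one particular power law.
Greedy routing then takes $O(\log^2 n)$ steps on $n$ vertices, while
any other exponent leads to routes of polynomial length.

It is natural to ask how a network could arrive at so special a
distribution without being designed \cite{kleinberg:icm}. Sandberg and
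Clarke \cite{sc} suggested a mechanism drawn from the Freenet system:
let every vertex copy its shortcut from the destinations of the queries
that it forwards. The rule uses neither the size nor the dimension of
the network, and in simulations it does better than Kleinberg's
construction.

\subsection{Motivation}

The main theorem of \cite{sc} concerns a substitute for this process.
The shortcuts are drawn independently from a \emph{balanced}
distribution, under which a link of a given length has probability
proportional to that of finding a query at that distance from its
target. On a directed ring with $n=2^k$ vertices, $k\ge4$, the expected
routing time $\tau$ is shown to be at most $3k^2$.

This leaves two questions. The larger one, posed as the main open
problem of \cite{sc}, is whether a bound of the same order holds for
the process itself. There the shortcuts are dependent, because one
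query may rewire many vertices, and because every shortcut affects the
traffic from which the others are sampled. The second question is what
the routing time of the balanced model really is.

\subsection{Contribution}

Our results are for the directed ring with one shortcut per vertex.
\begin{enumerate}
\item We show that every balanced distribution has
  \[
  \tau=\frac{6}{\pi^2}\bigl(\ln n-\ln\ln n+O(1)\bigr)^2,
  \]
  so that $3k^2$ is replaced by the correct value $(0.292\ldots+o(1))k^2$.
  We also find its distribution function up to an error $O(1/\log n)$
  (Theorem \ref{th:balanced}).
\item We prove $\tau=O(\log^2 n)$ for the true stationary distribution
  of the unmodified algorithm when the rewiring probability $p$ is of
  order $1/\log n$. The same bound holds for the average over the first
  $n$ queries, from any initial graph (Theorem \ref{th:fast}). If the
  ring is cut open, the stationary bound holds for all $p=O(1/\log n)$
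  (Corollary \ref{co:path}).
\item We prove $\tau=O(\log^2 n)$ for the true stationary distribution
  for all $p\le 1/(n\ln n)$. When $pn\ln n\to0$ the bound is less than
  $k^2/2$ for large $n$ (Theorem \ref{th:slow}).
\end{enumerate}

\subsection{Previous Work}

The closest result is that of Sandberg \cite{sandberg}, who lowered the
bound for independent balanced shortcuts to $2k^2$, treated a continuum
version, and restated the conjecture for the rewiring process. Mogren et
al.\ \cite{mogren} tested the process on uneven populations. We know of
no published proof of the conjecture for any range of $p$.

A different rewiring rule was simulated by Clauset and Moore
\cite{clauset}. Chaintreau, Fraigniaud and Lebhar \cite{cfl} proved a
bound of $O(\log^{2+\epsilon}n)$ for a ``move and forget'' process, in
which the shortcuts are independent by construction.

Several of our tools are borrowed. The monotonicity of the hitting
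probability was observed in \cite{sc}. Following a whole interval of
greedy walks at once resembles a device of Aspnes, Diamadi and Shah
\cite{ads}, and the estimate in Lemma \ref{le:tree} is the entropy
accounting familiar from search trees \cite{mehlhorn}. Lemma
\ref{le:window} uses the decomposition behind P\'olya's criterion
\cite{polya}. The proof of Theorem \ref{th:slow} starts from the fact
that relative entropy is constant in equilibrium, as in Holley's free
energy method \cite{holley}.

\section{Navigable Small Worlds}

The directed ring has vertex set $V=\{0,\ldots,n-1\}$, $n\ge2$, and an
edge from $x$ to $x+1$ modulo $n$. (This is the mirror image of the
ring in \cite{sc}.) The distance from $x$ to $z$ is
$d(x,z)=(z-x)\bmod n$. A \emph{configuration} is a map
$\gamma:V\to\{1,\ldots,n-1\}$, which gives each $x$ a shortcut to
$x+\gamma(x)$. A greedy walk for $z$ moves from $x\ne z$ to
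$x+\gamma(x)$ if $\gamma(x)\le d(x,z)$, and to $x+1$ otherwise.

Kleinberg's construction draws the lengths independently from the
harmonic distribution
\[
\mu(\lambda)=\frac{1}{Z\lambda},\qquad
Z=\sum_{\lambda=1}^{n-1}\frac1\lambda\le 1+\ln n .
\]
Greedy routing then takes $\Theta(\log^2 n)$ steps \cite{barriere}, and
no other choice of independent, identically distributed lengths gives a
smaller order \cite{dw}.

\section{The Algorithm}

With one shortcut per vertex, a \emph{round} of destination sampling is
the following.

\begin{algorithm}[Sandberg and Clarke]
\label{alg:main}
Let $\gamma$ be the current configuration, and let $0<p<1$.
\begin{enumerate}
\item Draw a query $(y,z)$ uniformly from $V\times V$.
\item Find the greedy walk from $y$ to $z$ in $\gamma$.
\item At every vertex $x\neq z$ of the walk, toss an independent coin
  which shows heads with probability $p$. On heads, set
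  $\gamma(x)=d(x,z)$.
\end{enumerate}
\end{algorithm}

The parameter $p$ is meant to be small. It was introduced in \cite{sc}
to keep nearby vertices from acquiring the same shortcut.

\section{Analysis}

We begin with a deterministic description of all the walks from a given
vertex. We then treat independent shortcuts, and finally the process
itself. These last two parts can be read separately.

\subsection{Notation}

A walk \emph{visits} $x$ if it takes a step from $x$. The number
$d(x,z)\ge1$ is the \emph{remaining distance} of the visit. For a random
configuration and an independent uniform query, let $h(j)$ be the
probability of a visit with remaining distance $j$, so that $h(j)=0$
for $j\ge n$. The expected routing time is $\tau=\sum_j h(j)$, and
$1/2\le\tau\le n-1$. In \cite{sc} the case $y=z$ is excluded, which only
multiplies $h$ and $\tau$ by $n/(n-1)$.

We let each walk carry an integer $u$, its \emph{horizon}, which starts
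at $n$. After a visit with remaining distance $d$ to a vertex with
shortcut length $\lambda$, the horizon becomes
\[
u-\lambda \quad\text{if } \lambda\le d,
\qquad\qquad
\min(u,\lambda)-1 \quad\text{if } \lambda>d .
\]

\begin{lemma}
\label{le:tree}
Fix $\gamma$ and $y$. For each $x$ there is an integer
$u=u_\gamma(y,x)\in[1,n]$, not depending on $\gamma(x)$, such that the
walk from $y$ to $z$ reaches $x$ if and only if $d(x,z)<u$. All these
walks arrive at $x$ with horizon $u$. Moreover,
\begin{equation}
\label{eq:tree}
\sum_{x:\ \gamma(x)<u_\gamma(y,x)}
\gamma(x)\left(1-\frac{\gamma(x)}{u_\gamma(y,x)}\right)
\le \frac{n\log_2 n}{4}.
\end{equation}
\end{lemma}

\begin{proof}
Follow the $n$ walks from $y$ together. By a group of size $u$ at $x$
we mean the walks with destinations $x,\ldots,x+u-1$, all standing at
$x$ with horizon $u$. We start with a group of size $n$ at $y$.

Consider such a group, and put $\lambda=\gamma(x)$. The walk for $x$
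stops. If $\lambda\ge u$, the others form a group of size $u-1$ at
$x+1$. If $\lambda<u$, they form a group of size $\lambda-1$ at $x+1$
and one of size $u-\lambda$ at $x+\lambda$. Empty groups are dropped.
The new groups have disjoint intervals of destinations, which exclude
$x$, and a group never leaves its interval. Hence every vertex is
reached by exactly one group, whose size we call $u_\gamma(y,x)$.
Whether a walk reaches $x$ is decided before $\gamma(x)$ is read, so
this size does not depend on $\gamma(x)$.

Give a group of size $u$ the value $\Phi(u)=u\log_2u$, with
$\Phi(0)=0$. The value of a group minus the values of its successors is
non-negative, and these differences add up to $n\log_2n$. If
$\lambda<u$, the difference is at least
\[
\Phi(u)-\Phi(\lambda)-\Phi(u-\lambda)=u\,\eta(\lambda/u),
\]
where $\eta(s)=-s\log_2s-(1-s)\log_2(1-s)$. Now (\ref{eq:tree}) follows
from the standard inequality $\eta(s)\ge4s(1-s)$. To verify the latter,
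note that $1-\eta((1+v)/2)$ is a power series in $v^2$ without constant
term, whose coefficients are positive and sum to one. It is therefore
at most $v^2$ for $|v|\le1$.
\end{proof}

For any distribution of $\gamma$, the lemma gives
\begin{equation}
\label{eq:tau}
h(j)=\frac{1}{n^2}\,\E\,\#\{(y,x):u_\gamma(y,x)>j\},
\qquad
\tau=\frac1{n^2}\,\E\sum_{y,x}\bigl(u_\gamma(y,x)-1\bigr).
\end{equation}
In particular, $h$ is non-increasing.

\subsection{Markov Chain}

The rounds of Algorithm \ref{alg:main} form a Markov chain on the
configurations. With positive probability a round changes nothing, and
with positive probability it sets any one shortcut to any prescribed
length and leaves the rest alone. The chain therefore converges to a
unique stationary distribution $\pi$, and $\pi(\gamma)>0$ for all
$\gamma$.

The simplified model replaces $\pi$ by a product measure. A distribution
$\ell$ on $\{1,\ldots,n-1\}$ is \emph{balanced} if, when the lengths are
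drawn from it independently,
\[
\ell(j)=h(j)/\tau\qquad\text{for all } j.
\]
Such a distribution exists for every $n$ \cite{sc}. Our results on
$\pi$ will make no use of balance.

\subsection{The Independent Case}

Throughout this section $\ell$ is balanced, and $c=\sqrt6/\pi$. For
positive integers $i$ and $j$, put
\[
A(i,j)=\sum_{\max(i,j)\le\xi<i+j}h(\xi).
\]

\begin{lemma}
\label{le:flux}
For $1\le j\le n-1$,
\begin{equation}
\label{eq:flux}
\sum_i\ell(i)A(i,j)+h(j)\sum_{i>j}\ell(i)=1-\frac jn .
\end{equation}
Furthermore, $h(x)\le2\sqrt\tau/x$ for all integers $x\ge1$.
\end{lemma}

\begin{proof}
The initial distance is at least $j$ with probability $1-j/n$, and in
that case exactly one step takes the distance below $j$. A shortcut of
length $i$ does so from distance $\xi$ when $\max(i,j)\le\xi<i+j$. The
only other possibility is a visit at distance $j$ to a vertex whose
shortcut is too long to use. Since reaching a vertex is independent of
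its shortcut, this proves (\ref{eq:flux}).

Let $x\le n-1$ and $j=\lceil x/2\rceil$. In the first sum of
(\ref{eq:flux}), keep the terms $\ell(i)h(\xi)$ with $j\le\xi\le x$ and
$\xi-j<i\le\xi$. There are $j(x-j+1)\ge x^2/4$ of them, and by
monotonicity each is at least $h(x)^2/\tau$. Their sum is at most one.
\end{proof}

For real $t>0$ define $g(t)=h(\lceil t\rceil)/\sqrt\tau$. This function
is non-increasing, and
\[
g(t)\le\min\left(\frac2t,\frac1{\sqrt\tau}\right),
\qquad \int_0^n g(t)\,dt=\sqrt\tau .
\]

\begin{lemma}
\label{le:window}
For all real $0<a\le b$,
\[
\int_a^b g(t)\,dt\le c\,\bigl(\ln(b/a)+4\bigr).
\]
\end{lemma}

\begin{proof}
Write $G$ for the integral and $\Lambda=\ln(b/a)$. We first claim that,
for every real $x>0$,
\begin{equation}
\label{eq:cont}
\int_0^\infty g(s)\int_{\max(x,s)}^{x+s}g(t)\,dt\,ds\le1 .
\end{equation}
Let $i=\lceil s\rceil$ and $j=\lceil x\rceil$. Then $A(i,j)/\sqrt\tau$
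is the integral of $g$ over the interval of length $\min(i,j)$ starting
at $\max(i,j)-1$. This interval is no shorter, and starts no later,
than the inner one in (\ref{eq:cont}). The left side of (\ref{eq:cont})
is thus at most $\sum_i\ell(i)A(i,j)$. This is at most one by
(\ref{eq:flux}) if $j<n$, and is zero otherwise.

Integrate (\ref{eq:cont}) against $dx/x$ over $[a,b]$, keeping only
$s,t\in[a,b]$. This gives
\[
\iint_{a\le s<t\le b}g(s)g(t)\ln\frac{t}{\max(a,t-s)}\,ds\,dt\le\Lambda .
\]
Replacing $\max(a,t-s)$ by $t-s$ increases the left side by at most
\[
\int_a^\infty\frac4{s^2}\,ds\int_0^a\ln\frac av\,dv=4 .
\]
Let $\nu$ be the image of the measure $g(t)\,dt$ on $[a,b]$ under the
logarithm, and let $\kappa(v)=-\ln(1-e^{-v})=\sum_{j\ge1}e^{-jv}/j$. We
have shown that
\begin{equation}
\label{eq:energy}
\frac12\iint\kappa(|v-w|)\,\nu(dv)\,\nu(dw)\le\Lambda+4 .
\end{equation}

We now bound the same integral from below. The measure $\nu$ has mass
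$G$ and lives on an interval of length $\Lambda$. By the Cauchy--Schwarz
inequality, for $r>0$,
\[
\iint(r-|v-w|)_+\,\nu(dv)\,\nu(dw)=\int\nu([t,t+r])^2\,dt
\ge\frac{r^2G^2}{\Lambda+r}.
\]
Termwise integration of $\kappa''(r)=\sum_j je^{-jr}$ gives
$\kappa(v)=\int_0^\infty(r-v)_+\,\kappa''(r)\,dr$, as well as
\[
\int_0^\infty r^2\kappa''(r)\,dr=\frac{\pi^2}3,
\qquad
\int_0^\infty r^3\kappa''(r)\,dr=6\zeta(3)<\pi^2 .
\]
The probability density proportional to $r^2\kappa''(r)$ therefore has
mean less than $3$. By Jensen's inequality, the left side of
(\ref{eq:energy}) is at least
\[
\frac{G^2}2\int_0^\infty\frac{r^2\kappa''(r)}{\Lambda+r}\,dr
\ge\frac{\pi^2}6\cdot\frac{G^2}{\Lambda+3}.
\]
Hence $G^2\le c^2(\Lambda+3)(\Lambda+4)$.
\end{proof}

We can now determine the routing time. We write
$\ln^+t=\max(\ln t,0)$.

\begin{theorem}
\label{th:balanced}
If the shortcuts are drawn independently from a balanced distribution
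$\ell$, then
\begin{equation}
\label{eq:exact}
\left|\,\pi\sqrt{\tau/6}-\ln\frac{n}{\sqrt\tau}\,\right|\le6 .
\end{equation}
As $n\to\infty$, uniformly in $\ell$ and in $1\le x\le n-1$,
\[
\tau=\frac6{\pi^2}\bigl(\ln n-\ln\ln n+O(1)\bigr)^2,
\qquad
\sum_{j\le x}\ell(j)=\frac{\ln^+(x/\ln n)+O(1)}{\ln(n/\ln n)} .
\]
\end{theorem}

\begin{proof}
The integral of $g$ over $(0,\sqrt\tau]$ is at most one. Applying Lemma
\ref{le:window} to the rest, we get
\[
\sqrt\tau\le1+c\bigl(\ln(n/\sqrt\tau)+4\bigr).
\]
Since $1/c<2$, this is one half of (\ref{eq:exact}).

For the other half we show that the form
$\langle v,w\rangle=\sum_{i,j}v(i)w(j)A(i,j)$ is positive semidefinite.
By (\ref{eq:tau}), $h$ is a non-negative combination of indicators of
sets $\{\xi:\xi<u\}$. For one such indicator, the sum defining $A(i,j)$
equals
\[
\bigl(\min(i+j,u)-\max(i,j)\bigr)_+=\min(\rho(i),\rho(j)),
\qquad \rho(i)=\bigl(\min(i,u-i)\bigr)_+ .
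\]
This is the inner product in $L^2$ of the indicators of $[0,\rho(i)]$
and $[0,\rho(j)]$, which proves the claim.

Let $a=\lceil\sqrt\tau\rceil\le2\sqrt\tau$. Put $w(j)=1/j$ for
$a\le j\le n-1$, and $w(j)=0$ otherwise. Lemma \ref{le:flux} gives
$\langle\ell,\ell\rangle\le1$, and also, since
$\sum_{j\ge a}j^{-2}\le2/a$,
\[
\langle\ell,w\rangle
\ge\sum_{j=a}^{n-1}\frac1j\left(1-\frac jn-\frac{2\sqrt\tau}j\right)
\ge\ln\frac na-5\ge\ln\frac n{\sqrt\tau}-6 .
\]
Next, $\langle w,w\rangle\le\sum_\xi h(\xi)s_\xi$, where $s_\xi$ is the
sum of $1/(ij)$ over all pairs with $\max(i,j)\le\xi<i+j$. Passing from
$\xi-1$ to $\xi$ adds the pairs with $\max(i,j)=\xi$ and removes those
with $i+j=\xi$. Thus
\[
s_\xi-s_{\xi-1}=\frac1{\xi^2}+\frac2\xi\sum_{i<\xi}\frac1i
-\sum_{i<\xi}\frac1{i(\xi-i)}=\frac1{\xi^2}.
\]
As $s_0=0$, we have $s_\xi\le\pi^2/6$ and
$\langle w,w\rangle\le\pi^2\tau/6$. The Cauchy--Schwarz inequality now
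gives $\langle\ell,w\rangle\le\pi\sqrt{\tau/6}$, which completes the
proof of (\ref{eq:exact}).

It follows from (\ref{eq:exact}) that $\sqrt\tau\sim c\ln n$. Hence
$\ln\sqrt\tau=\ln\ln n+O(1)$, and substituting this back gives the
formula for $\tau$. Finally, $\sum_{j\le x}\ell(j)=\tau^{-1/2}\int_0^xg$.
For $x<\sqrt\tau$ the integral is at most one. For $x\ge\sqrt\tau$ we
apply Lemma \ref{le:window} on $[x,n]$ and on $[\sqrt\tau,x]$, and use
(\ref{eq:exact}), to obtain
\[
c\bigl(\ln(x/\sqrt\tau)-10\bigr)\le\sqrt\tau-\int_x^ng=\int_0^xg
\le1+c\bigl(\ln(x/\sqrt\tau)+4\bigr).
\]
In both cases $\int_0^xg=c\ln^+(x/\ln n)+O(1)$, as required.
\end{proof}

\subsection{Dependencies}

We turn to the process itself. A vertex which has recently copied the
destination of one query is useful to a later query with about the same
distance left to go. There are only $O(\log n)$ scales of distance, so
such pairs of queries are common. The difficulty is that rewiring a
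vertex may change which queries come to it afterwards.

On the directed ring this influence has to travel all the way around.
Our first proof cuts the ring at one point and sums over everything that
could cross the cut. That costs $O(\log n)$ per round in the exponent,
which is affordable when $p$ is of order $1/\log n$.

\begin{theorem}
\label{th:fast}
Let $K=\lfloor\log_{4/3}n\rfloor+1$. Run Algorithm \ref{alg:main} for
$M\ge n$ rounds from any configuration, and let $S$ be the total number
of steps. Then
\[
\frac{\E S}{M}\le\frac{132\ln n}{p(1-p)^{6K}}+36K .
\]
The same bound holds for $\tau$ under the stationary distribution. In
particular, for fixed $0<\alpha\le\beta$, we have $\tau=O(\log^2n)$ as
$n\to\infty$, uniformly for $\alpha/\ln n\le p\le\beta/\ln n$.
\end{theorem}

\begin{proof}
Consider a visit to $x$ with remaining distance $d$ and horizon $u$.
Its \emph{scale} is $\lfloor\log_{4/3}d\rfloor$, which takes at most $K$
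values. We call the visit \emph{central} if $u/3\le d\le2u/3$, and a
\emph{split} if $u/4\le\gamma(x)\le8u/9$. We need three facts.
\begin{enumerate}
\item[(a)] A walk contains at most $9\ln n$ splits. Indeed, the horizon
  decreases from $n$ and stays positive, and a split multiplies it by at
  most $8/9$.
\item[(b)] A central visit is a split if the shortcut that it finds was
  set by a visit of the same scale, since then $3d/4<\gamma(x)<4d/3$.
\item[(c)] The total number $C$ of central visits satisfies
  $\E C\ge\E S/3$. To see this, fix the configuration before a round. By
  Lemma \ref{le:tree}, the walks from $y$ which visit $x$ have a common
  horizon $u$ and remaining distances $1,\ldots,u-1$, and these queries
  are equally likely. At least $(u-1)/3$ of the distances lie in
  $[u/3,2u/3]$.
\end{enumerate}

Give each vertex its own sequence of coins, independent of the queries,
and use its $j$th coin at its $j$th visit. Fix an integer $r\ge1$. (We
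need only $r=1$ here, and the general case is for the corollary below.)
Divide the visits to each vertex, in order of time, into \emph{blocks}
of $b=6rK$, ignoring an incomplete block at the end. A visit in a block
is \emph{good} if the block contains at least $r$ later central visits
of the same scale.

In each block, all but at most $rK$ of the central visits are good.
There are at most $S/b$ blocks, and fewer than $bn$ visits are ignored.
The number $N$ of good visits is therefore at least $C-S/6-bn$, and by
(c),
\begin{equation}
\label{eq:good}
\E S\le6\,\E N+6bn .
\end{equation}
Say that a block \emph{succeeds} if exactly one of its coins shows
heads, and that coin belongs to a good visit. By (b), such a block
contains at least $r$ splits. By (a), the number $Y$ of successful
blocks thus always satisfies
\begin{equation}
\label{eq:succ}
Y\le9M\ln n/r .
\end{equation}

It remains to compare $N$ with $Y$. Condition on the $M$ queries. A
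query $(y,z)$ \emph{wraps} if $y>z$. Its walk then has exactly one step
from $\{y,\ldots,n-1\}$ to $\{0,\ldots,z\}$. A \emph{guess} $\sigma$
assigns to each wrapping query a vertex $v\in\{0,\ldots,z\}$ and an
integer $u$ with $z-v<u\le n$. There are at most $n^{2M}$ guesses.

For a fixed guess, define the $\sigma$-process, with the same initial
configuration, queries and coins as the real one. It follows the same
rules, except that the crossing step of each wrapping walk ends at the
guessed vertex with the guessed horizon. Let $N_\sigma$ and $Y_\sigma$
be its numbers of good visits and successful blocks.

In the $\sigma$-process, the list of all visits to $x$, with their
rounds, remaining distances and horizons, is a function of the coins at
$0,\ldots,x-1$. This follows by induction on $x$. A visit to $x$ is the
start of a walk, or an arrival prescribed by $\sigma$, or an arrival from
some $x'<x$. The departures from $x'$ are determined by its initial
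shortcut, its visits and its coins.

Put $\theta=p(1-p)^{b-1}$. Given the coins at $0,\ldots,x-1$, the blocks
at $x$ succeed independently, and one with $j$ good visits does so with
probability $\theta j$. Its indicator of success $I$ then has
conditional expectation
\[
\E\, e^{-I}=1-(1-e^{-1})\theta j\le e^{-\theta j/2}.
\]
Averaging over the coins at $n-1,n-2,\ldots,0$ in turn, we find
\[
\E\exp(\theta N_\sigma/2-Y_\sigma)\le1 .
\]
For every outcome of the coins, the real process coincides with the
$\sigma$-process for the guess that records its actual crossings. Hence
\[
\E\exp(\theta N/2-Y)\le\sum_\sigma\E\exp(\theta N_\sigma/2-Y_\sigma)
\le n^{2M}.
\]
Average over the queries and apply Jensen's inequality to get
$\theta\,\E N/2\le\E Y+2M\ln n$. Together with (\ref{eq:good}) and
(\ref{eq:succ}), this gives
\begin{equation}
\label{eq:final}
\frac{\E S}M\le\frac{12\ln n}\theta\left(\frac9r+2\right)+\frac{6bn}M .
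\end{equation}
Taking $r=1$ proves the stated bound. If the initial configuration is
drawn from $\pi$, then $\E S=M\tau$. For $p\le\beta/\ln n$ the factor
$(1-p)^{-6K}$ stays bounded as $n\to\infty$, and the last claim follows.
\end{proof}

The sum over guesses is the only reason that this proof needs a lower
bound on $p$.

\begin{corollary}
\label{co:path}
Suppose that queries with $y>z$ are discarded, so that the base graph is
in effect a directed path. For $p\le1/2$, every stationary distribution
of the resulting chain has
\[
\tau\le108\,e^{12(1+pK)}K\ln n .
\]
For fixed $\beta$, this is $O(\log^2n)$ uniformly for $0<p\le\beta/\ln n$.
\end{corollary}

\begin{proof}
Count a discarded query as having no steps, and start the horizon at
$n-y$. The proof of Lemma \ref{le:tree} applies to the initial group
$y,\ldots,n-1$, so (a)--(c) still hold. No guesses are needed, and the
term $2$ disappears from (\ref{eq:final}). Starting in equilibrium and
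letting $M\to\infty$, we get $\tau\le108\ln n/(r\theta)$. Choose
$r=\lceil1/(pK)\rceil$. Then $rp\ge1/K$, and
$(1-p)^{-b}\le e^{2pb}\le e^{12(1+pK)}$.
\end{proof}

On the ring, very small values of $p$ call for a different argument.
Most rounds then change at most one shortcut. By Lemma \ref{le:tree},
such a change does not alter the traffic at the rewired vertex, so we
can count transitions from the configuration in which they end.

\begin{theorem}
\label{th:slow}
Let $n\ge8$ and $p\le1/(n\ln n)$. Under the stationary distribution of
Algorithm \ref{alg:main},
\[
\tau\le\left(\frac e4+O(pn\ln n)\right)(1+\ln n)\log_2n ,
\]
with an absolute implied constant. Thus $\tau=O(\log^2n)$ throughout
this range, and if $pn\ln n\to0$ then
$\tau\le(0.471\ldots+o(1))\log_2^2n$.
\end{theorem}

\begin{proof}
Draw $\gamma$ from $\pi$ and perform one round, with query $(y,z)$ and
result $\gamma'$. Let $T<n$ be the length of the walk, $X$ the set of
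vertices whose coins show heads, and $m=|X|$. With $\mu$ the harmonic
distribution, define
\[
f(\gamma)=\frac{\pi(\gamma)}{\prod_x\mu(\gamma(x))},
\qquad R=\frac{f(\gamma')}{f(\gamma)} .
\]
Since $\gamma'$ also has distribution $\pi$, we have $\E\ln R=0$. Since
$\gamma$ and $\gamma'$ agree outside $X$,
\begin{equation}
\label{eq:swap}
\pi(\gamma)R=\pi(\gamma')\prod_{x\in X}
\frac{\mu(\gamma(x))}{\mu(\gamma'(x))} .
\end{equation}
We split $\E\ln R$ according to the value of $m$. The case $m=0$
contributes nothing.

Suppose that $X=\{x\}$. Put
\[
\lambda=\gamma'(x)=d(x,z),\qquad
u=u_\gamma(y,x)=u_{\gamma'}(y,x),\qquad W=1-\lambda/u .
\]
An outcome $(\gamma,y,x,\lambda)$ requires $\lambda<u$, and has
probability at most $\pi(\gamma)p/n^2$. It is equally well described by
$(\gamma',y,x)$ and the old length $\gamma(x)$. Apply (\ref{eq:swap})
and sum over the old length, which removes the factor $\mu(\gamma(x))$.
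By (\ref{eq:tree}),
\begin{equation}
\label{eq:back}
\E[RW;\,m=1]\le\frac p{n^2}\sum_{\gamma'}\pi(\gamma')\sum_y
\sum_{x:\,\lambda<u}Z\lambda\left(1-\frac\lambda u\right)\le pB,
\end{equation}
where $B=\frac14Z\log_2n$. We also have
\[
\sum_{\lambda=1}^{u-1}\ln\frac u{u-\lambda}
=\sum_{j=1}^{u-1}j\ln\left(1+\frac1j\right)\le u-1,
\]
so (\ref{eq:tau}) gives $\E[-\ln W;\,m=1]\le p\tau$. The inequality
$\ln v\le v-1$, with $v=RW\tau/B$, reads
\[
\ln R\le\frac{\tau}{B}RW-\ln W-\left(1+\ln\frac\tau B\right).
\]
Taking expectations and using (\ref{eq:back}), we obtain
\begin{equation}
\label{eq:one}
\E[\ln R;\,m=1]\le2p\tau-\PR(m=1)\left(1+\ln\frac\tau B\right).
\end{equation}

For $m\ge2$ a crude estimate is enough. Fix $y$, $z$, and a set $X$ of
$m$ vertices other than $z$, and let $\gamma'$ be $\gamma$ with the
shortcuts of $X$ redirected to $z$. As $\mu\ge n^{-2}$, summing
(\ref{eq:swap}), first over the lengths in $X$ and then over the others,
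gives $\sum_\gamma\pi(\gamma)R\le n^{2m}$. Given $\gamma$, $y$ and $z$,
the set $X$ occurs with probability at most $p^m$, and there are at most
$n^m$ sets of this size. Hence
\[
\E[Rn^{-3m};\,m\ge2]\le\sum_{j\ge2}p^j\le2p^2\le4p^2\tau .
\]
Moreover, $\E[m;\,m\ge2]\le\E[m(m-1)]=p^2\,\E[T(T-1)]\le p^2n\tau$. Since
$\ln R\le Rn^{-3m}+3m\ln n$, it follows that
\begin{equation}
\label{eq:many}
\E[\ln R;\,m\ge2]\le\epsilon p\tau,\qquad \epsilon=p(4+3n\ln n).
\end{equation}

The left sides of (\ref{eq:one}) and (\ref{eq:many}) add up to zero.
Also $\PR(m=1)=\E[Tp(1-p)^{T-1}]\ge(1-np)p\tau$, and $np<1/2$.
Therefore
\[
1+\ln\frac\tau B\le\frac{(2+\epsilon)p\tau}{\PR(m=1)}
\le\frac{2+\epsilon}{1-np}=2+O(pn\ln n).
\]
This gives $\tau\le(e+O(pn\ln n))B$, and the theorem follows from
$Z\le1+\ln n$.
\end{proof}

\section{Comparison with Simulation}

We have run no new experiments, but the results can be set beside those
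reported in \cite{sc}. These used $p=0.1$ on rings of about $10^3$ to
$10^6$ vertices. The product $p\ln n$ was thus between about $0.7$ and
$1.4$, which is the scaling of Theorem \ref{th:fast}, although the
constant in that theorem is far too large to be informative at such
sizes.

In those experiments $\sqrt\tau$ grew by about $0.41$ each time $n$ was
doubled. By Theorem \ref{th:balanced}, the long-run figure for the
balanced model is $\sqrt6\ln2/\pi\approx0.54$. If the measured rate
persists for large $n$, then the process outperforms its independent
approximation by a constant factor. Our bounds do not decide whether it
does.

\section{Conclusion}

On the directed ring, destination sampling reaches Kleinberg's order
$O(\log^2n)$ with all dependencies between the shortcuts taken into
account. This holds when $p$ is of order $1/\log n$, and whenever $p$ is
small enough in terms of $n$. For the independent model of Sandberg and
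Clarke we have found $\sqrt\tau$ up to an additive constant, and shown
that balance forces the distribution function of the lengths to be
nearly harmonic.

This falls short of the full conjecture, which we would state as
$\tau=O(\log^2n)$ uniformly for $0<p\le1/2$. Between $1/(n\ln n)$ and
order $1/\log n$, Corollary \ref{co:path} shows that the only obstacle
to our argument is the influence which travels around the ring. For
fixed $p$ there is a second one: a shortcut survives only a bounded
number of visits on average, too few for the pigeonhole principle to
supply another visit of the same scale. Both of our proofs for the true
process use the orientation of the ring, and we do not obtain the order
$\log^2n$ on undirected lattices. Nor have we proved a matching lower
bound under $\pi$, to which the bound of \cite{dw} for independent
shortcuts does not apply.

\end{document}
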